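\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{Essential codimension and exponential length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\cel}{cel}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove sharp forms of the essential codimension theorem in KK theory.
Absorbing representations with vanishing KK class are asymptotically conjugate by
single exponentials $e^{ih_t}$, with $h_t$ in the ideal and $\|h_t\|<\pi$.
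Paschke dual algebras are $K$-stable and have exponential length at most $2\pi$.
Both constants are optimal. We also show that uniqueness for full representations
of nuclear algebras characterizes the corona factorization property, and that a
relative commutant in the Calkin algebra need not be $K_1$-injective.
\end{abstract}

\maketitle

\section{Introduction}

Two Hilbert space projections with compact difference cannot be told apart in the
Calkin algebra, yet an integer measures how much larger one is than the other.
This integer was singled out by Brown, Douglas and Fillmore (BDF) in \cite{BDF}.

\begin{df}
For projections $P,Q\in\mathbb{B}(l_2)$ with $P-Q\in\K$, the \emph{essential
codimension} $[P:Q]$ is the Fredholm index of $QP:Pl_2\to Ql_2$.
\end{df}

It is the only obstruction to conjugacy by a compact perturbation of the identity
(\cite{BDF}; see \cite{BrownLee} for a proof).

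\begin{thm}\label{thm:BDF}
For $P,Q$ as above, $[P:Q]=0$ exactly when some unitary in $1+\K$ conjugates $P$ to $Q$.
\end{thm}

Lee \cite{Lee} recognized $[P:Q]$ as a KK class. This makes Theorem \ref{thm:BDF}
the first case of a general question. Suppose that $\phi,\psi:\A\to\Mul(\B)$ are
absorbing, agree modulo $\B$, and satisfy $[\phi,\psi]=0$. Can $\phi$ be
asymptotically conjugated to $\psi$ by unitaries in $1+\B$? By the stable
uniqueness theorems of Lin \cite{Lin} and Dadarlat--Eilers \cite{DE}, it can once
a third representation is added to both. Loreaux and Ng \cite{LN} removed this
summand for nuclear $\A$, when $\B$ is simple purely infinite and in certain
stably finite cases, by proving that the Paschke dual algebra is $K_1$-injective.
Further progress was made in \cite{LNS,CGSTW,FarahSzabo,HuaWhite}. Szab\'o
\cite{Szabo} then proved both $K_1$-injectivity and uniqueness for all separable
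$\A$ and $\B$, together with equivariant versions. Proper infiniteness of the
Paschke dual algebra does not by itself explain this, as Ravnanger, R\o rdam and
Toyota have shown \cite{RRT}.

These theorems assert that certain paths of unitaries exist. Our aim is to find the
optimal bounds on how far one has to travel, and to test the hypotheses that
remain. We do not treat group actions.

In Section \ref{sec:paschke} we study the relative commutant of any semisplit
absorbing extension, trivial or not. We prove that each of its unitaries with zero
$K_1$ class has exponential length at most $2\pi$, and that this persists after
tensoring with any unital C*-algebra (Theorem \ref{thm:Paschke}). In particular,
\[
\pi_k(U(\A^d_\B))\cong KK^k(\A,\B)\qquad\text{for all }k\geq0,
\]
where the case $k=0$ is Szab\'o's theorem. The constant $2\pi$ is optimal
(Proposition \ref{prop:2pi}). Without semisplitness, even $K_1$-injectivity fails,
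already in the Calkin algebra (Theorem \ref{thm:Calkin}).

In Section \ref{sec:codim} we prove our main result, Theorem \ref{thm:main}: for
absorbing $\phi$, we have $[\phi,\psi]=0$ if and only if
\[
\psi(a)=\lim_{t\to\infty}e^{ih_t}\phi(a)e^{-ih_t}\qquad(a\in\A)
\]
for a continuous path of self-adjoint elements $h_t\in\B$ with $\|h_t\|<\pi$.
The constant $\pi$ is optimal, even for $\A=\mathbb{C}$ and even for $\B=\K$
(Proposition \ref{prop:pi}). The proof uses neither Paschke duality nor
$K_1$-injectivity, and its first step (Lemma \ref{lem:destab}) derives Szab\'o's
uniqueness theorem from \cite{DE} in a few lines. Finally, for unital nuclear $\A$,
we show that absorption can be weakened to fullness precisely when $\B$ has the
corona factorization property (Theorem \ref{thm:CFP}).

Section \ref{sec:technical} contains the length estimate on which Section
\ref{sec:paschke} rests.

\section{The Paschke dual algebra}\label{sec:paschke}

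Throughout, $\A$ is a separable C*-algebra and $\B$ is a nonzero $\sigma$-unital
stable C*-algebra, with multiplier algebra $\Mul(\B)$ and corona algebra $\C(\B)$.
A dot denotes passage to the quotient by the compact operators. We write $H$ for
$\B$ viewed as a Hilbert module over itself, $H^\infty=_{df}l_2\otimes H$, and
$\iota_k:H\to H^\infty$ for the $k$th inclusion. Stability gives
$H\cong H\oplus H\cong H^\infty$. In this way direct sums, and the infinite repeat
$\theta^\infty=_{df}1\otimes\theta$, are again regarded as maps into $\Mul(\B)$.

\begin{df}
An extension $\tau:\A\to\C(\B)$ \emph{absorbs} a *-homomorphism
$\theta:\A\to\Mul(\B)$ if $\dot U(\tau\oplus\dot\theta)\dot U^*=\tau$ for some
unitary $U:H\oplus H\to H$. It is \emph{absorbing} if it absorbs every $\theta$,
and \emph{unitally absorbing} if it is unital and absorbs every unital $\theta$.
It is \emph{semisplit} if it has a completely positive contractive lift. We set
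\[
\D_\tau=_{df}\tau(\A)'\cap\C(\B),\qquad
\E_\tau=_{df}\{x\in\Mul(\B):\dot x\in\D_\tau\}.
\]
A (unital) *-homomorphism $\phi:\A\to\Mul(\B)$ is called (unitally) absorbing if
$\dot\phi$ is. For unitally absorbing $\phi$, the algebra
$\A^d_\B=_{df}\D_{\dot\phi}$ is the \emph{Paschke dual algebra}.
\end{df}

For separable $\B$, Paschke duality states that
$K_j(\A^d_\B)\cong KK^{j+1}(\A,\B)$ (\cite{Paschke,Valette,Thomsen}).

We need quasicentral approximate units in the following form (\cite{Arveson}).
Given a countable set $X\subseteq\Mul(\B)$, there is an approximate unit
$0=e_0\le e_1\le\cdots$ of $\B$, with $e_{n+1}e_n=e_n$ and asymptotically
commuting with $X$, such that
\begin{equation}\label{eq:qc}
f_n=_{df}(e_n-e_{n-1})^{1/2}\quad\text{satisfies}\quad
\sum_n\|[f_n,x]\|<\infty\qquad(x\in X).
\end{equation}
Since $\sum f_n^2=1$, for any distinct indices $k_1,k_2,\dots$ the series
$\sum_n\iota_{k_n}f_n$ converges strictly to an isometry $H\to H^\infty$.

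The \emph{exponential length} $\cel(u)$ of a unitary $u$ in a unital C*-algebra is
the infimum of $\sum\|h_j\|$ over all factorizations $u=e^{ih_1}\cdots e^{ih_n}$
with $h_j$ self-adjoint. Equivalently, it is the infimum of the lengths of unitary
paths from $1$ to $u$ (\cite{Ringrose}). We use three elementary facts.
\begin{enumerate}
\item[(L1)] $\cel(uv)\le\cel(u)+\cel(v)$, and $\cel(u)\le\frac\pi2\|u-1\|$ if
$\|u-1\|<2$.
\item[(L2)] If $\cel(u)<\pi$, then $u=e^{ih}$ with $\|h\|<\pi$, and $h$ is a
continuous function of $u$. Hence if $\cel(u)\le\pi$, then $u$ is a limit of such
exponentials. If $\cel(u)<2\pi$, then $u=e^{ih}e^{ik}$ with $\|h\|,\|k\|<\pi$.
\item[(L3)] $\cel(w\oplus w^*)\le\pi$ for every unitary $w$.
\end{enumerate}
For (L2), note that in any representation $u$ moves unit vectors through an angle
of at most $\cel(u)$, so $-1$ is not in the spectrum of $u$ if $\cel(u)<\pi$.
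For (L3), write $w\oplus w^*=[(w\oplus1)R(w^*\oplus1)]R^*$, where $R$ is the scalar
rotation through $\pi/2$.

\begin{df}
A unital C*-algebra $\D$ has the \emph{squeezing property} if for every finite
$X\subseteq\D$ and every $\epsilon>0$ there are isometries $s,t\in\D$ with
$\|t^*xs\|<\epsilon$ for all $x\in X$.
\end{df}

We borrow the name from Kirchberg's unpublished manuscript \cite{Kirchberg}, where
a condition of this kind serves as a criterion for $K_1$-injectivity. The property
passes to quotients. It also passes from $\D$ to any C*-tensor product
$\F\otimes\D$ with $\F$ unital: approximate by sums of elementary tensors, and use
isometries $1\otimes s$ and $1\otimes t$.

The idea of the next lemma is due to Cuntz and Higson \cite{CuntzHigson}. Szab\'o
\cite{Szabo} adapted it to relative commutants by using quasicentral approximate
units.

\begin{lem}\label{lem:squeeze}
If $\tau$ is semisplit, and absorbing or unitally absorbing, then $\E_\tau$ has the
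squeezing property.
\end{lem}

\begin{proof}
By Kasparov's dilation theorem \cite[Theorem 3]{Kasparov}, there are a
*-homomorphism $\rho:\A\to\Mul(\B)$ and an isometry $v\in\Mul(\B)$ such that
$v^*\rho(\cdot)v$ lifts $\tau$. In the unital case, the lift and $\rho$ can be taken
unital. As $\tau$ is multiplicative, $\dot v\tau(a)=\dot\rho(a)\dot v$ for all $a$.
As $\tau$ absorbs $\rho^\infty$, there is an isometry $w:H^\infty\to H$ with
$\dot w\dot\rho^\infty(a)=\tau(a)\dot w$ for all $a$.

Choose $f_n$ as in \eqref{eq:qc} for a countable dense subset of $\rho(\A)$.
If $c=\sum\iota_{k_n}f_n$ with distinct $k_n$, then
\[
\rho^\infty(a)c-c\rho(a)=\sum_n\iota_{k_n}[\rho(a),f_n]
\]
is compact for a dense set of $a$, and so for all $a$. Thus $wcv$ is an isometry in
$\E_\tau$.

Given $X$ and $\epsilon$, choose $k_1<l_1<k_2<l_2<\cdots$, in this order, so that
\[
\|f_m\iota_{l_m}^*w^*xw\iota_{k_n}f_n\|<2^{-m-n}\epsilon\qquad(m,n\ge1,\ x\in X).
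\]
This is possible because each step imposes finitely many conditions, the operators
$w^*xw\iota_{k_n}f_n$ and $f_m\iota_{l_m}^*w^*xw$ are compact, and
$\|\iota_l^*K\|\to0$ as $l\to\infty$ for every compact $K:H\to H^\infty$. The
isometries $s=w(\sum\iota_{k_n}f_n)v$ and $t=w(\sum\iota_{l_n}f_n)v$ are as required.
\end{proof}

The following theorem extends \cite[Theorems 2.5 and 2.9]{LN} and
\cite[Theorem B]{Szabo}. Its proof uses Lemma \ref{lem:technical}, which is deferred
to Section \ref{sec:technical}.

\begin{thm}\label{thm:Paschke}
Let $\tau$ be semisplit, and absorbing or unitally absorbing. Let $\D$ be a quotient
of $\E_\tau$, for instance $\D_\tau$.
\begin{enumerate}
\item[(a)] Let $\F\otimes\D$ be any C*-tensor product with $\F$ unital. Every
unitary $u\in\F\otimes\D$ with zero $K_1$ class satisfies $\cel(u)\le2\pi$, and is a
limit of products of two exponentials. Moreover,
$\pi_0(U(\F\otimes\D))\to K_1(\F\otimes\D)$ is bijective.
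\item[(b)] $\D$ is $K$-stable: the natural map
$\pi_k(U(\M_n\otimes\D))\to K_{k+1}(\D)$ is an isomorphism for all $k\ge0$ and
$n\ge1$.
\end{enumerate}
In particular, $\pi_k(U(\A^d_\B))\cong KK^k(\A,\B)$ for unital $\A$ and separable $\B$.
\end{thm}

\begin{proof}
(a): By Lemma \ref{lem:squeeze}, $\mathcal{G}=_{df}\F\otimes\D$ has the squeezing
property. Apply it to $X=\{1,u\}$ with $\epsilon\to0$. This gives isometries $s,t$
in $l_\infty(\mathcal{G})/c_0(\mathcal{G})$ with $t^*s=t^*us=0$. By Lemma
\ref{lem:technical}, $\cel(u)\le2\pi$ in that algebra. Self-adjoint elements lift
with the same norm, so (L1) gives $\cel(u)\le2\pi$ in $\mathcal{G}$. The statement
on exponentials follows from (L2).

For surjectivity, take isometries $s,t\in\mathcal{G}$ with $\|t^*s\|<1$. The polar
part of $(1-ss^*)t$ is an isometry orthogonal to $s$. So $\mathcal{G}$ is properly
infinite, and hence $K_1$-surjective (\cite[Exercise 8.9]{RLL}).

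(b): The group $\pi_k(U(\M_n\otimes\D))$ is the kernel of the map
\[
\pi_0\big(U(C(S^k,\M_n)\otimes\D)\big)\to\pi_0\big(U(\M_n\otimes\D)\big)
\]
given by evaluation at the base point. By (a), this is the kernel of
$K_1(C(S^k)\otimes\D)\to K_1(\D)$, which is $K_{k+1}(\D)$.
\end{proof}

Phillips \cite{Phillips} obtained the bound $2\pi$ for tensor products with
$O_\infty$, and universal bounds for $\Mul(\B)$ go back to Zhang \cite{Zhang}.
Phillips' theorem does not cover ours, since already
$\mathbb{C}^d_\K$, the Calkin algebra, fails to absorb $O_\infty$ (see \cite{Farah}).
We next show that the bound is attained, with or without coefficients.

\begin{prop}\label{prop:2pi}
Each of the following algebras contains a unitary of exponential length exactly $2\pi$:
\begin{enumerate}
\item[(a)] $C[0,1]\otimes\D$, for every nonzero unital $\D$;
\item[(b)] the commutant of the unilateral shift $S$ in the Calkin algebra;
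\item[(c)] the Paschke dual algebra $\mathbb{C}^d_\B=\C(\B)$, for
$\B=C([0,1]\times S^1)\otimes\K$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case the unitary will be $u=e^{2\pi ig}$ with $0\le g\le1$, so
$\cel(u)\le2\pi$. Suppose that $\cel(u)<2\pi$, and write $u=e^{ih}e^{ik}$ with
$\|h\|,\|k\|<\pi$. If $g$ is central, then $h$ and $k$ commute, so
$p=_{df}g-(h+k)/2\pi$ has integer spectrum. Since $\|p-g\|<1$, it is a projection.

(a): Take $g(r)=r$. Then $p$ is a path of projections from $0$ to $1$, which is absurd.

(b): Take the central element $g=(1+\operatorname{Re}\dot S)/2$. Since
$\|p-g\|<1$, the spectrum of $\dot Sp$ omits $-1$ and that of $\dot S(1-p)$ omits $1$.
So $\dot S$ is an exponential, although its index is $-1$.

(c): Let $\B_0=C(S^1)\otimes\K$, and let $\epsilon_0,\epsilon_1:\C(\B)\to\C(\B_0)$
come from evaluation at the two ends of $[0,1]$. Because
$K_0(\C(\B))\cong K_1(\B)$ naturally, they induce the same isomorphism onto
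$K_0(\C(\B_0))\cong\mathbb{Z}$. As $\C(\B)$ is properly infinite, it contains a
projection $q$ with $[q]\ne0$. Take $g=fq$, where $f$ is the central element given
by the coordinate on $[0,1]$. Then $\epsilon_j(u)=1$, so
$\epsilon_j(h)=-\epsilon_j(k)$ for $j=0,1$. The loop
\[
r\mapsto e^{-irk}e^{-irh}e^{2\pi irg}\qquad(0\le r\le1)
\]
defines a class $x\in K_0(\C(\B))$ by Bott periodicity. We have
$\epsilon_{0*}(x)=0$ and $\epsilon_{1*}(x)=[\epsilon_1(q)]\neq0$, a contradiction.
\end{proof}

By Voiculescu's theorem \cite{Voiculescu}, the inclusion of any separable unital
subalgebra of the Calkin algebra is unitally absorbing. One might therefore hope
that semisplitness is superfluous when $\B=\K$. It is not. The use of property (T)
below goes back to Wassermann \cite{Wassermann}. Farah \cite{Farah} and
Farah--Szab\'o \cite{FarahSzabo} used it to make partial traces multiplicative on a
relative commutant. We add an adjacency operator, which forces these partial traces
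to vary slowly over a sphere.

\begin{thm}\label{thm:Calkin}
The Calkin algebra has a finitely generated unital C*-subalgebra whose relative
commutant is not $K_1$-injective.
\end{thm}

\begin{proof}
Let $\Gamma=SL_3(\mathbb{Z})$, with a finite generating set $\Sigma$. By property (T)
(\cite{BHV}), there is $\kappa>0$ such that, in every unitary representation, each
vector $\xi$ is within $\kappa\max_{g\in\Sigma}\|g\xi-\xi\|$ of an invariant vector.
For a prime $p$, the group $\Gamma$ acts doubly transitively on the projective plane
over $\mathbb{F}_p$. So the functions of mean zero on that plane form an irreducible
representation of dimension $p^2+p$.

Let $Y=\partial([0,1]^5)\cong S^4$ and $X_n=Y\cap(\frac1n\mathbb{Z})^5$, and let $X$
be the disjoint union of the $X_n$. Write $x\sim y$ if $x,y$ lie in the same $X_n$
at distance $1/n$. Since $\sum1/p$ diverges, dyadic intervals contain arbitrarily
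many primes. Hence we can attach to the points $x\in X$ pairwise inequivalent
irreducible representations $V_x$ such that
\[
m_n\le\dim V_x\le4m_n\qquad(x\in X_n)
\]
for suitable integers $m_n$. Fix isometries $j_x:\mathbb{C}^{m_n}\to V_x$ for
$x\in X_n$. On $\mathcal{H}=\bigoplus_{x\in X}V_x\otimes\mathbb{C}^2$, let $R$ be the
resulting representation of $\Gamma$, let $P_x$ be the projection onto the $x$th
summand, and put
\[
J=_{df}\sum_{x\sim y}j_yj_x^*\otimes1_2 .
\]
Each point has at most $10$ neighbours, so $J=J^*$ is bounded. Let $\A$ be generated
by the images of $R(\Sigma)$ and $J$ in the Calkin algebra, and let
$\E\subseteq\mathbb{B}(\mathcal{H})$ be the preimage of $\A'$.

Define unital completely positive maps $a_x:\mathbb{B}(\mathcal{H})\to\M_2$ by
$a_x(T)=(\mathrm{tr}\otimes\mathrm{id})(P_xTP_x)$, with $\mathrm{tr}$ normalized. Put
$\hat a_x(T)=1_{V_x}\otimes a_x(T)$, an operator supported on $P_x$. In what follows,
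$\|\cdot\|_2$ is the Hilbert--Schmidt norm, and estimates as $n\to\infty$ are uniform
in $x,y\in X_n$. We claim that
\begin{equation}\label{eq:T}
\|TP_x-\hat a_x(T)\|_2=o(\sqrt{m_n})\qquad(T\in\E).
\end{equation}
Indeed, $\Gamma$ acts by conjugation on the Hilbert space
$(\mathbb{B}(\mathcal{H})P_x,\|\cdot\|_2)$. By Schur's lemma, the invariant vectors
form $1_{V_x}\otimes\M_2$, and the one nearest to $TP_x$ is $\hat a_x(T)$. An element
$g\in\Sigma$ moves $TP_x$ by at most $\sqrt{8m_n}\,\|[R(g),T]P_x\|$, and $[R(g),T]$
is compact. This proves \eqref{eq:T}.

Since $\|a_x(Z)\|\le m_n^{-1/2}\|Z\|_2$, it follows that for $S,T\in\E$,
\begin{equation}\label{eq:mult}
\|a_x(ST)-a_x(S)a_x(T)\|=\|a_x(S(TP_x-\hat a_x(T)))\|\to0 .
\end{equation}
Next let $x\sim y$. By \eqref{eq:T} for $T$ and $T^*$,
\[
\big\|P_y[T,J]P_x-j_yj_x^*\otimes(a_y(T)-a_x(T))\big\|_2=o(\sqrt{m_n}).
\]
As $[T,J]$ is compact, $\|P_y[T,J]P_x\|_2=o(\sqrt{m_n})$ too. Since
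$\|j_yj_x^*\|_2=\sqrt{m_n}$, we get
\begin{equation}\label{eq:slow}
\max_{x\sim y\text{ in }X_n}\|a_y(T)-a_x(T)\|\to0 .
\end{equation}

The sphere $Y$ is a union of $4$-cubes of side $1/n$ with vertices in $X_n$. Let
$\Lambda_n(T)\in C(Y,\M_2)$ be the extension of $x\mapsto a_x(T)$ that is multiaffine
on each cube. The maps $\Lambda_n$ are unital and positive, and tend to zero on
compact operators. By \eqref{eq:mult} and \eqref{eq:slow}, they are asymptotically
multiplicative on $\E$. So they induce a unital *-homomorphism
\[
\Lambda:\A'\to l_\infty(C(Y,\M_2))/c_0(C(Y,\M_2)).
\]
In the other direction, for $f\in C(Y,\M_2)$ the operator
$\bigoplus_x1_{V_x}\otimes f(x)$ commutes with $R(\Gamma)$. By uniform continuity of
$f$, it commutes with $J$ modulo compact operators. This defines a unital
*-homomorphism $\sigma:C(Y,\M_2)\to\A'$, and $\Lambda\sigma(f)$ is the constant
sequence $f$.

Since $\pi_4(U(2))=\mathbb{Z}/2$, some unitary $u\in C(Y,\M_2)$ is not homotopic to
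$1$. Since $K_1(C(S^4))=0$, the unitary $\sigma(u)$ has zero $K_1$ class. If
$\sigma(u)$ were homotopic to $1$ in $\A'$, then $\Lambda\sigma(u)$ would be a product
of exponentials. Lifting these, $u$ would be a limit of products of exponentials in
$C(Y,\M_2)$, a contradiction.
\end{proof}

\section{Essential codimension}\label{sec:codim}

We use the generalized homomorphism picture of KK theory. For families indexed by
$t$, we write $x_t\approx y_t$ if $\|x_t-y_t\|\to0$ as $t\to\infty$. For maps on
$\A$, this is meant pointwise. All paths are norm continuous.

\begin{df}
Two *-homomorphisms $\phi,\psi:\A\to\Mul(\B)$ form a \emph{Cuntz pair} if
$\dot\phi=\dot\psi$. Such a pair has a class $[\phi,\psi]\in KK(\A,\B)$. When
$\A=\mathbb{C}$, $\phi(1)=P$ and $\psi(1)=Q$, this class is the \emph{essential
codimension} $[P:Q]\in K_0(\B)$ of \cite{Lee}.
\end{df}

Our starting point is the stable uniqueness theorem of \cite{DE}.

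\begin{thm}[Dadarlat--Eilers]\label{thm:DE}
A Cuntz pair $(\phi,\psi)$ has class zero if and only if there are a *-homomorphism
$\theta:\A\to\Mul(\B)$ and a path $\{u_t\}_{t\ge0}$ of unitaries in $1+\M_2\otimes\B$
with $u_t(\phi\oplus\theta)u_t^*\approx\psi\oplus\theta$.
\end{thm}

To remove $\theta$, we absorb it into $\phi$ and $\psi$ by the \emph{same} unitaries.
This can be done by inserting $\theta$ farther and farther out along an infinite repeat.

\begin{lem}\label{lem:destab}
Let $\phi,\theta:\A\to\Mul(\B)$ be *-homomorphisms such that $\dot\phi$ absorbs
$\theta^\infty$. There is a path of unitaries $W_t:H\oplus H^\infty\to H$, $t\ge0$,
such that
\[
W_t(\psi\oplus\theta^\infty)W_t^*\approx\psi
\]
for every *-homomorphism $\psi:\A\to\Mul(\B)$ with $\dot\psi=\dot\phi$.
\end{lem}

\begin{proof}
Choose a unitary $U:H\oplus H^\infty\to H$ such that
$\chi=_{df}U(\phi\oplus\theta^\infty)U^*$ satisfies $\dot\chi=\dot\phi$. Choose a path
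of unitaries $T_t:l_2\oplus l_2\to l_2$ with $T_t(\delta_j\oplus0)=\delta_j$ for
$j\le t$, where $\{\delta_j\}$ is the standard basis. (Choose $T_n$ for integers $n$,
and join $T_n$ to $T_{n+1}$ using the connectedness of the unitary group of
$\{\delta_1,\dots,\delta_n\}^\perp$.) Put
\[
W_t=_{df}U\big(1_H\oplus(T_t\otimes1)\big)(U^*\oplus1_{H^\infty}).
\]
Since $T_t\otimes1$ intertwines $\theta^\infty\oplus\theta^\infty$ with
$\theta^\infty$, we have $W_t(\chi\oplus\theta^\infty)W_t^*=\chi$ exactly.

Let $V_t\in\Mul(\B)$ be the restriction of $W_t$ to the first summand $H$. The
restriction of $T_t$ to $l_2\oplus0$ tends strongly to the identity, so $V_tb\to b$
in norm for all $b\in\B$. As $\psi(a)-\chi(a)\in\B$, we conclude that
\[
W_t(\psi\oplus\theta^\infty)(a)W_t^*=\chi(a)+V_t(\psi(a)-\chi(a))V_t^*\to\psi(a).
\qedhere
\]
\end{proof}

The next lemma replaces an arbitrary path by a path of single exponentials. Shifting
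a finely sampled homotopy by one step is a familiar device in stable uniqueness
theorems. Here the shift is chosen to have a logarithm that depends continuously on
the number of samples.

\begin{lem}\label{lem:exp}
Let $(\phi,\psi)$ be a Cuntz pair such that $\dot\phi$ absorbs $\phi^\infty$. Suppose
that $u_t\phi u_t^*\approx\psi$ for a path $\{u_t\}_{t\ge0}$ of unitaries in $1+\B$
with $u_0=1$. Then there is a path $\{h_t\}_{t\ge0}$ of self-adjoint elements of $\B$
with $h_0=0$, $\|h_t\|<\pi$ and $e^{ih_t}\phi e^{-ih_t}\approx\psi$.
\end{lem}

\begin{proof}
Put $u_s=1$ for $s<0$, and $\phi_s=u_s\phi u_s^*$. For each $a\in\A$, the function
$s\mapsto\phi_s(a)-\phi(a)\in\B$ is continuous and has limits at $\pm\infty$. So it is
uniformly continuous and has relatively compact range.

Let $t\ge1$, $n=\lfloor t^2\rfloor$ and $s_j=t-j/t$. Then $s_j<0$ for $j>n$. Identify
$H\oplus H^\infty$ with $l_2(\{0,1,2,\dots\})\otimes H$, and set
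$Y_t=1\oplus\bigoplus_{j\ge1}u_{s_j}$. This is a path of unitaries. Put
\begin{align*}
\Phi_t&=_{df}Y_t(\phi\oplus\phi^\infty)Y_t^*=\phi\oplus\phi_{s_1}\oplus\phi_{s_2}\oplus\cdots,\\
\Psi_t&=_{df}Y_t(\psi\oplus\phi^\infty)Y_t^*=\psi\oplus\phi_{s_1}\oplus\phi_{s_2}\oplus\cdots.
\end{align*}

Let $G_j(\alpha)$ be the rotation through $\alpha$ in the plane of
$\delta_{j-1},\delta_j$, oriented so that $G_j(\pi/2)\delta_j=\delta_{j-1}$. Define a
path of unitaries
\[
C_t=_{df}G_{n+1}(\alpha)G_n(\pi/2)\cdots G_1(\pi/2),\qquad\alpha=(t^2-n)\pi/2 .
\]
We have $C_t\delta_j=\delta_{j-1}$ for $1\le j\le n$. The remaining basis vectors
carry copies of $\phi$ in $\Phi_t$, and $C_t$ maps their closed span onto that of
$\{\delta_j:j\ge n\}$. Therefore, by uniform continuity and because $s_1\to\infty$,
\begin{equation}\label{eq:shift}
(C_t\otimes1)\Phi_t(C_t\otimes1)^*=\phi_{s_1}\oplus\phi_{s_2}\oplus\cdots\approx\Psi_t .
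\end{equation}

We check that $-1$ is not an eigenvalue of $C_t$. If $C_t\xi=-\xi$, then $\xi_j=0$
for $j>n+1$ and $\xi_j=(-1)^j\xi_0$ for $j\le n$. The product
$G_n(\pi/2)\cdots G_1(\pi/2)$ sends $\delta_0$ to $(-1)^n\delta_n$, so it leaves the
coordinates $\xi_n,\xi_{n+1}$ unchanged. Thus rotation through $\alpha\in[0,\pi/2)$
sends $(\xi_n,\xi_{n+1})$ to its negative, and $\xi=0$. Since $C_t-1$ has finite rank,
it follows that $C_t=e^{ik_t}$ for a path of finite rank self-adjoint operators $k_t$
with $\|k_t\|<\pi$.

Let $\{e_t\}$ be a path of positive contractions in $\B$ which is an approximate unit
and asymptotically commutes with $\phi(\A)$. Put $Z_t=\exp(ik_t\otimes e_t)$, and write
$\Phi_t(a)=1\otimes\phi(a)+\Delta_t(a)$. Then
\begin{align*}
\|[Z_t,1\otimes\phi(a)]\|&\le\pi\|[e_t,\phi(a)]\|\to0,\\
\|(Z_t-C_t\otimes1)\Delta_t(a)\|&\le\pi\sup_s\|(1-e_t)(\phi_s(a)-\phi(a))\|\to0,
\end{align*}
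where the second limit uses relative compactness. Since $C_t\otimes1$ commutes with
$1\otimes\phi(a)$, these estimates (for $a$ and $a^*$) and \eqref{eq:shift} give
$Z_t\Phi_tZ_t^*\approx\Psi_t$.

Finally, take $W_t$ from Lemma \ref{lem:destab} with $\theta=\phi$, and set
\[
h_t=_{df}W_tY_t^*(k_t\otimes e_t)Y_tW_t^*\in\B .
\]
Then $\|h_t\|<\pi$, and
\[
e^{ih_t}\phi e^{-ih_t}\approx W_tY_t^*Z_t\Phi_tZ_t^*Y_tW_t^*
\approx W_t(\psi\oplus\phi^\infty)W_t^*\approx\psi .
\]
For $0\le t\le1$, put $h_t=th_1$.
\end{proof}

We can now strengthen the uniqueness theorems of \cite[Section 3]{LN} and
\cite[Theorem A]{Szabo}.

\begin{thm}\label{thm:main}
Let $\A$ be separable, let $\B$ be $\sigma$-unital and stable, and let
$\phi,\psi:\A\to\Mul(\B)$ be a Cuntz pair.
\begin{enumerate}
\item[(a)] Suppose that $\phi$ is absorbing. Then $[\phi,\psi]=0$ if and only if there
is a path $\{h_t\}_{t\ge0}$ of self-adjoint elements of $\B$ with $h_0=0$,
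$\|h_t\|<\pi$ and
\[
\lim_{t\to\infty}\|e^{ih_t}\phi(a)e^{-ih_t}-\psi(a)\|=0\qquad(a\in\A).
\]
\item[(b)] Suppose that $\phi$ is unitally absorbing and $\psi$ is unital. Then
$[\phi,\psi]=0$ if and only if there is such a path with $u\psi u^*$ in place of $\psi$,
for some unitary $u\in1+\B$. If $K_1(\B)=0$, one can take $u=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:DE}. Conversely, assume that
$[\phi,\psi]=0$, and take $\theta$ and $u_t$ from that theorem.

In case (a), replace $\theta$ by $\theta\oplus0$ and $u_t$ by $u_t\oplus u_0^*$. The
unitary $u_0\oplus u_0^*$ is connected to $1$ through compact perturbations of $1$. So,
after adding an initial segment, we may assume that $u_0=1$.

In case (b), we arrange that $\theta$ is unital. Let $p=\theta(1)$. Since $u_t$
asymptotically commutes with $1\oplus p$, its compression to $H\oplus pH$ is invertible
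for large $t$. The unitary part of this compression is a compact perturbation of $1$,
and it asymptotically conjugates $\phi\oplus\theta$ to $\psi\oplus\theta$ on
$H\oplus pH$. Now add $\phi$ to $\theta$, and use Kasparov's stabilization theorem
$pH\oplus H\cong H$ (\cite{Kasparov}).

In both cases, $\dot\phi$ now absorbs $\theta^\infty$ and $\phi^\infty$. Extend $u_t$ by
the identity to $H\oplus H^\infty$, take $W_t$ from Lemma \ref{lem:destab}, and put
$v_t=W_tu_tW_t^*\in1+\B$. Then
\[
v_t\phi v_t^*\approx W_tu_t(\phi\oplus\theta^\infty)u_t^*W_t^*
\approx W_t(\psi\oplus\theta^\infty)W_t^*\approx\psi .
\]
In case (a) we have $v_0=1$, and Lemma \ref{lem:exp} applies. In case (b), apply it to
the path $uv_t$ with $u=v_0^*$. If $K_1(\B)=0$, then the unitary group of $1+\B$ is
connected because $\B$ is stable, so we may assume that $v_0=1$.
\end{proof}

The unitary $u$ in (b) is needed in general. Take $\B=C(S^1)\otimes\K$, write
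$\Mul(\B)\cong\M_2\otimes\Mul(\B)$, and let $\phi(a)=a\otimes1$ for $a\in\M_2$. Let
$\psi=w^*\phi w$, where $w\in1+\B$ generates $K_1(\B)$. If $e^{ih}$ nearly conjugated
$\phi$ to $\psi$ with $h\in\B$, then $we^{ih}$ would nearly commute with $\M_2\otimes1$,
and its $K_1$ class would be even.

For projections the conjugacy can be made exact. We use the following standard fact
(see \cite[Section 3]{LN}): projections $P',Q\in\Mul(\B)$ with $P'-Q\in\B$ and
$\|P'-Q\|<1$ are conjugate by a unitary $V\in1+\B$ with $\|V-1\|\le4\|P'-Q\|$.

\begin{thm}\label{thm:proj}
Let $P,Q\in\Mul(\B)$ be projections with $P-Q\in\B$ and $P\sim1-P\sim1$, and let
$\epsilon>0$. Then $[P:Q]=0$ if and only if $UPU^*=Q$ for some $U=e^{ik}e^{ih}$, where
$h,k\in\B$ are self-adjoint, $\|h\|<\pi$ and $\|k\|<\epsilon$.
\end{thm}

\begin{proof}
By the stabilization theorem, $\lambda\mapsto\lambda P$ is absorbing. Apply Theorem
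\ref{thm:main}(a), and then the fact above to $P'=e^{ih_t}Pe^{-ih_t}$ for large $t$.
\end{proof}

We next show that $\pi$ cannot be lowered. Let $\mathbb{D}$ be the closed unit disc.

\begin{prop}\label{prop:pi}
Let $(\A,\B)$ be $(\mathbb{C},C(\mathbb{D})\otimes\K)$ or $(C_0(0,1],\K)$. There is an
absorbing Cuntz pair $(\phi,\psi)$ of class zero such that $\liminf\cel(u_n)\ge\pi$ for
every sequence of unitaries $u_n\in1+\B$ with $u_n\phi u_n^*\to\psi$ pointwise.
\end{prop}

\begin{proof}
In each case we assume that $\cel(u_n)\le c<\pi$ for all $n$ and derive a contradiction.

In the first case, let $\beta\in C(\mathbb{D},\M_2)$ be a projection, equal to $e_{11}$
on the boundary, such that $[\beta]-[e_{11}]$ generates $K_0(C_0(\mathbb{D}^\circ))$. Let
$P_0$ be a constant projection of infinite rank and corank. Put
$\phi(1)=P=e_{11}\oplus P_0$ and $\psi(1)=Q=\beta\oplus P_0$. As $\mathbb{D}$ is
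contractible, $[P:Q]=0$ in $K_0(\B)$. A small correction of $u_n$, for large $n$, gives a
unitary $U\in1+\B$ with $UPU^*=Q$ and $\cel(U)<\pi$. By (L2), $U=e^{ih}$, where $h\in\B$
is a function of $U$. On the boundary, $U$ commutes with $P$, and so does $h$. Thus
$e^{irh}Pe^{-irh}$, $0\le r\le1$, is a path of projections from $P$ to $Q$ within
$P+C_0(\mathbb{D}^\circ)\otimes\K$. This forces $[\beta]-[e_{11}]=0$ in
$K_0(C_0(\mathbb{D}^\circ))$, a contradiction.

In the second case, let $T$ be a diagonal operator whose eigenvalues are the rationals in
$[0,1]$, each of infinite multiplicity. Let $e$ be a rank one projection with $Te=0$. Put
$\phi(f)=f(T)$ and $\psi(f)=f(T+e)$. These are absorbing by Voiculescu's theorem, and
$KK(\A,\K)=0$. Put $w=e^{2\pi iT}=e^{2\pi i(T+e)}$ and
\[
\Omega=\{X=X^*\in T+\K:\|e^{2\pi iX}-w\|<2\}.
\]
For $X\in\Omega$, follow the path $r\mapsto e^{2\pi i((1-r)T+rX)}w^*$, $0\le r\le1$, and
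return to $1$ along the principal logarithm. This is a loop of unitaries in $1+\K$. Its
winding number is locally constant in $X$, and equals $0$ at $T$ and $1$ at $T+e$. Now
$u_n=e^{ih_n}$ with $h_n$ compact and $\|h_n\|\le c$. Since $[u_n,w]\to0$, also
$[h_n,w]\to0$. So for large $n$, the path $e^{irh_n}Te^{-irh_n}$, followed by the segment
from $u_nTu_n^*$ to $T+e$, joins $T$ to $T+e$ within $\Omega$. This is a contradiction.
\end{proof}

In practice, and in particular in \cite{LN}, absorption is often deduced from fullness. A
*-homomorphism into $\Mul(\B)$ is \emph{full} if the image of every nonzero element
generates $\Mul(\B)$ as an ideal. The algebra $\B$ has the \emph{corona factorization
property} (CFP) if every full projection in $\Mul(\B)$ is Murray--von Neumann equivalent
to $1$. If $\B$ is separable with the CFP and $\A$ is unital and nuclear, then every
unital full *-homomorphism is unitally absorbing (\cite{KN}). We show that the CFP is not
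only convenient but necessary.

\begin{thm}\label{thm:CFP}
For a separable stable C*-algebra $\B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\B$ has the CFP.
\item[(b)] The conclusion of Theorem \ref{thm:main}(b) holds for every unital separable
nuclear $\A$ and every Cuntz pair of unital full *-homomorphisms.
\item[(c)] Any two unital full *-homomorphisms $C[0,1]\to\Mul(\B)$ forming a Cuntz pair
are approximately unitarily equivalent in $\Mul(\B)$.
\end{enumerate}
\end{thm}

\begin{proof}
By the preceding remarks and Theorem \ref{thm:main}, (a) implies (b). A pair as in (c)
has class zero, as one sees by joining the two images of the coordinate function by a
segment. So (b) implies (c).

Assume (c), and let $P\in\Mul(\B)$ be a full projection, say
$\sum_{i=1}^Nx_i^*Px_i=1$. Passing to an equivalent projection, we may assume that there
is an isometry $w$ with $Pw=0$. Choose $e_n,f_n$ as in \eqref{eq:qc} for $P$ and the
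$x_i,x_i^*$. For any $\lambda_n\in[0,1]$, the positive contraction
$y=\sum\lambda_nf_n^2$ commutes with these elements modulo $\B$.

We choose the $\lambda_n$ so that $f(\dot y)$ is full for all nonzero $f\in C[0,1]$. Let
$S_k\in\Mul(\B)$ be the isometries given by $\iota_k$ and an isomorphism
$H^\infty\cong H$. Run through all pairs $(\lambda,j)$ with
$\lambda\in\mathbb{Q}\cap[0,1]$ and $j\ge1$. Suppose that $\lambda_1,\dots,\lambda_n$
have been chosen when we reach $(\lambda,j)$. Pick an unused index $k=k(\lambda,j)$, and
then $m>n+1$, with
\[
\|e_{n+1}S_kf_j\|<2^{-j},\qquad\|(1-e_m)S_kf_j\|<2^{-j}.
\]
Set $\lambda_{n+1}=\dots=\lambda_{m+1}=\lambda$. Whatever the later choices, we have
$(y-\lambda)(e_m-e_{n+1})=0$, and so $\|(y-\lambda)S_kf_j\|\le2^{1-j}$. Hence the isometry
$s_\lambda=\sum_jS_{k(\lambda,j)}f_j$ satisfies $(y-\lambda)s_\lambda\in\B$. This gives
$\dot s_\lambda^*f(\dot y)\dot s_\lambda=f(\lambda)1$ for all rational $\lambda$, and the
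claim follows.

Put $a=PyP$. For nonzero $f$, the ideal generated by $f(\dot a)$ contains
$f(\dot y)\dot P$, and hence $\sum\dot x_i^*f(\dot y)\dot P\dot x_i=f(\dot y)$. So
$f(\dot a)$ is full in $\C(\B)$. An ideal of $\Mul(\B)$ containing $1+b$ with $b\in\B$ is
everything, since $S_k^*bS_k\to0$. Therefore every positive contraction in $a+\B$ defines
a unital full *-homomorphism on $C[0,1]$.

We show that $P\B P$ is stable. By \cite[Theorem 2.1 and Proposition 2.2]{HR}, it
suffices to prove the following. If $b,e\in P\B P$ are positive contractions with $eb=b$,
then there is $z\in P\B P$ with $\|z^*z-b\|$ and $\|(z^*z)(zz^*)\|$ arbitrarily small. Put
\[
a_0=(P-e)a(P-e),\qquad a_1=a_0+wbw^* .
\]
These are positive contractions in $a+\B$. By (c), for $\delta>0$ there is a unitary $u$
with $\|ua_1u^*-a_0\|<\delta^2$. The element $x=uwb^{1/2}$ satisfies $x^*x=b$ and
$xx^*\le a_0+\delta^2$. Since $(1-P)a_0=ba_0=0$, we get $\|(1-P)x\|\le\delta$ and
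$\|bx\|\le\delta$. So $z=Px\in P\B P$ satisfies $\|z^*z-b\|\le\delta^2$ and
$\|(z^*z)(zz^*)\|\le\delta+\delta^2$.

Thus $P\B P$ is a stable full corner of $\B$. By \cite[Theorem 4.23]{Brown}, this implies
that $P\sim1$.
\end{proof}

There are simple separable stable C*-algebras without the CFP (\cite{Rordam}). So
uniqueness can fail for full *-homomorphisms even when $\A=C[0,1]$ and $\B$ is simple.

\section{Technical lemma}\label{sec:technical}

It remains to prove the estimate used in Theorem \ref{thm:Paschke}. We first spend length
$\pi$ to give the unitary a large summand with nearly full spectrum. We then show that this
summand makes it approximately a single exponential. The telescoping sum in Step 2 is a
standard device from the theory of exponential rank; compare \cite{Phillips}.

\begin{lem}\label{lem:technical}
Let $u$ be a unitary in a unital C*-algebra $\D$, with $[u]=0$ in $K_1(\D)$. Suppose that
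there are isometries $s,t\in\D$ with $t^*s=t^*us=0$. Then $\cel(u)\le2\pi$.
\end{lem}

\begin{proof}
Fix $0<\delta<1/5$. Choose $\lambda_1,\dots,\lambda_m\in[-\pi,\pi]$ and continuous
functions $\chi_j:[-\pi,\pi]\to[0,1]$ such that $\sum\chi_j^2=1$ and $\chi_j$ vanishes
outside $(\lambda_j-\delta,\lambda_j+\delta)$. As $t^*s=0$, the algebra $\D$ contains any
finite number of isometries with orthogonal ranges. So we can write $p=_{df}ss^*$ as a sum
of orthogonal projections $p_1,\dots,p_m$, each dominating the range of an isometry. Put
\[
k=\sum_j\lambda_jp_j,\qquad z=\sum_je^{i\lambda_j}p_j .
\]
Below, functions of an element of a corner are computed in that corner. Thus $z=e^{ik}$ in
$p\D p$.

\medskip\noindent\emph{Step 1.}
If $a,b\in\D$ are isometries with $a^*b=0$, then
$R(a,b)=_{df}\exp(\frac\pi2(ba^*-ab^*))$ satisfies $R(a,b)a=b$ and
$\cel(R(a,b))\le\pi/2$. The isometries $us$ and $zs$ are both orthogonal to $t$. Hence
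\[
v=_{df}R(t,zs)R(us,t)
\]
satisfies $\cel(v)\le\pi$ and $vus=zs$. It follows that $vu$ commutes with $p$, and that
$vu=y+z$ for a unitary $y$ of $p^\perp\D p^\perp$.

\medskip\noindent\emph{Step 2.}
We have $[y+p]=[y+z]=0$ in $K_1(\D)$. So for some $d$ there are unitaries
\[
w_0=(y+p)\oplus1_{d-1},\quad w_1,\ \dots,\ w_n=1_d
\]
in $\M_d\otimes\D$ with $\|w_j-w_{j-1}\|<\delta$. Let $N=(2n+1)d$ and
$q=p\oplus1_{N-1}$, and consider the unitary
\[
g=_{df}p\oplus1_{d-1}\oplus\bigoplus_{j=1}^n(w_j^*\oplus w_j)
\]
of $q(\M_N\otimes\D)q$. By (L2) and (L3), applied to each block, there is a self-adjoint
$h$ in this corner with $\|h\|\le\pi$ and $\|g-e^{ih}\|<\delta$. On the other hand,
\[
(y\oplus0)+g=w_0\oplus w_1^*\oplus w_1\oplus\dots\oplus w_n^*\oplus w_n
\]
is within $\delta$ of $\bigoplus_{j=0}^{n-1}(w_j\oplus w_j^*)\oplus1_d$. Applying (L2) and
(L3) again, we find a self-adjoint $h'\in\M_N\otimes\D$ with $\|h'\|\le\pi$ and
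\begin{equation}\label{eq:step2}
\|(y\oplus0)+e^{ih}-e^{ih'}\|<3\delta .
\end{equation}

\medskip\noindent\emph{Step 3.}
We now find an approximate copy of $h$ inside $k$. Choose $1\times N$ matrices $V_j$ over
$\D$ with $V_j^*V_j=1_N$ and $V_jV_j^*\le p_j$, and put $V=\sum_jV_j\chi_j(h)$. Then
$V^*V=q$, the projection $r=_{df}VV^*$ lies under $p$, and
\[
\|kV-Vh\|^2=\Big\|\sum_j(\lambda_jq-h)^2\chi_j(h)^2\Big\|\le\delta^2 .
\]
In particular, $\|kr-VhV^*\|\le\delta$. With $k'=(p-r)k(p-r)$, we have
\[
k-VhV^*-k'=(kr-VhV^*)+(rk-VhV^*)(p-r),
\]
which has norm at most $2\delta$. Therefore
\begin{equation}\label{eq:step3}
\|z-Ve^{ih}V^*-e^{ik'}\|\le2\delta,
\end{equation}
where $e^{ik'}$ is computed in $(p-r)\D(p-r)$.

The row $V'=(p^\perp,0,\dots,0)+V$ satisfies $V'^*V'=1_N$ and $V'V'^*=p^\perp+r$, and
\[
V'\big((y\oplus0)+e^{ih}\big)V'^*=y+Ve^{ih}V^* .
\]
By \eqref{eq:step2} and \eqref{eq:step3}, the unitary $vu=y+z$ is within $5\delta$ of
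$\exp(i(V'h'V'^*+k'))$. The two summands in the exponent are orthogonal and have norm at
most $\pi$. By (L1),
\[
\cel(u)\le\cel(v)+\cel(vu)\le2\pi+\tfrac52\pi\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson}
W. Arveson. Notes on extensions of C*-algebras.
\emph{Duke Math. J.}, 44:329--355, 1977.

\bibitem{BHV}
B. Bekka, P. de la Harpe, and A. Valette. \emph{Kazhdan's property (T)}.
Cambridge University Press, 2008.

\bibitem{Brown}
L. G. Brown. Semicontinuity and multipliers of C*-algebras.
\emph{Canad. J. Math.}, 40:865--988, 1988.

\bibitem{BDF}
L. G. Brown, R. G. Douglas, and P. A. Fillmore. Unitary equivalence modulo the compact
operators and extensions of C*-algebras. In \emph{Lecture Notes in Math.} 345, pages
58--128. Springer, 1973.

\bibitem{BrownLee}
L. G. Brown and H. H. Lee. Homotopy classification of projections in the corona algebra of
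a non-simple C*-algebra. \emph{Canad. J. Math.}, 64:755--777, 2012.

\bibitem{CGSTW}
J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis, and S. White. Classifying
*-homomorphisms I: Unital simple nuclear C*-algebras. arXiv:2307.06480.

\bibitem{CuntzHigson}
J. Cuntz and N. Higson. Kuiper's theorem for Hilbert modules.
\emph{Contemp. Math.}, 62:429--435, 1987.

\bibitem{DE}
M. Dadarlat and S. Eilers. Asymptotic unitary equivalence in $KK$-theory.
\emph{$K$-Theory}, 23:305--322, 2001.

\bibitem{Farah}
I. Farah. Calkin algebra, Kazhdan's property (T), strongly self-absorbing C*-algebras.
arXiv:2208.12301.

\bibitem{FarahSzabo}
I. Farah and G. Szab\'o. Coronas and strongly self-absorbing C*-algebras. arXiv:2411.02274.

\bibitem{HR}
J. v. B. Hjelmborg and M. R\o rdam. On stability of C*-algebras.
\emph{J. Funct. Anal.}, 155:153--170, 1998.

\bibitem{HuaWhite}
S. Hua and S. White. Uniqueness for embeddings of nuclear C*-algebras into type II$_1$
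factors. arXiv:2601.08779.

\bibitem{Kasparov}
G. G. Kasparov. Hilbert C*-modules: theorems of Stinespring and Voiculescu.
\emph{J. Operator Theory}, 4:133--150, 1980.

\bibitem{Kirchberg}
E. Kirchberg. \emph{The classification of purely infinite C*-algebras using Kasparov's
theory}. Unpublished manuscript.

\bibitem{KN}
D. Kucerovsky and P. W. Ng. The corona factorization property and approximate unitary
equivalence. \emph{Houston J. Math.}, 32:531--550, 2006.

\bibitem{Lee}
H. H. Lee. Proper asymptotic unitary equivalence in $KK$-theory and projection lifting from
the corona algebra. \emph{J. Funct. Anal.}, 260:135--145, 2011.

\bibitem{Lin}
H. Lin. Stable approximate unitary equivalence of homomorphisms.
\emph{J. Operator Theory}, 47:343--378, 2002.

\bibitem{LN}
J. Loreaux and P. W. Ng. Remarks on essential codimension. arXiv:1902.09367.

\bibitem{LNS}
J. Loreaux, P. W. Ng, and A. Sutradhar. $K_1$-injectivity of the Paschke dual algebra, and
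uniqueness. arXiv:2106.13370.

\bibitem{Paschke}
W. L. Paschke. $K$-theory for commutants in the Calkin algebra.
\emph{Pacific J. Math.}, 95:427--434, 1981.

\bibitem{Phillips}
N. C. Phillips. Real rank and exponential length of tensor products with $O_\infty$.
\emph{J. Operator Theory}, 47:117--130, 2002.

\bibitem{RRT}
A. G. Ravnanger, M. R\o rdam, and R. Toyota. Proper infiniteness does not imply
$K_1$-injectivity. arXiv:2612.11305.

\bibitem{Ringrose}
J. R. Ringrose. Exponential length and exponential rank in C*-algebras.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 121:55--71, 1992.

\bibitem{Rordam}
M. R\o rdam. Stability of C*-algebras is not a stable property.
\emph{Doc. Math.}, 2:375--386, 1997.

\bibitem{RLL}
M. R\o rdam, F. Larsen, and N. J. Laustsen. \emph{An introduction to $K$-theory for
C*-algebras}. Cambridge University Press, 2000.

\bibitem{Szabo}
G. Szab\'o. The uniqueness theorem for Kasparov theory. arXiv:2601.23029.

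\bibitem{Thomsen}
K. Thomsen. On absorbing extensions. \emph{Proc. Amer. Math. Soc.}, 129:1409--1417, 2001.

\bibitem{Valette}
A. Valette. A remark on the Kasparov groups $\mathrm{Ext}(A,B)$.
\emph{Pacific J. Math.}, 109:247--255, 1983.

\bibitem{Voiculescu}
D. Voiculescu. A non-commutative Weyl--von Neumann theorem.
\emph{Rev. Roumaine Math. Pures Appl.}, 21:97--113, 1976.

\bibitem{Wassermann}
S. Wassermann. C*-algebras associated with groups with Kazhdan's property T.
\emph{Ann. of Math.}, 134:423--431, 1991.

\bibitem{Zhang}
S. Zhang. Exponential rank and exponential length of operators on Hilbert C*-modules.
\emph{Ann. of Math.}, 137:129--144, 1993.

\end{thebibliography}

\end{document}
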